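\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{{\vee\vee}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[K\"ahlerness via universal extensions]{K\"ahlerness of moduli spaces of stable sheaves over K3 surfaces via universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a moduli space of slope-stable sheaves over any K3 surface, with coprime rank and first Chern class and generic polarization, is K\"ahler. In rank at least two, universal extensions embed it in a moduli space of stable vector bundles.
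\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

An irreducible hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. The standard examples are moduli spaces of stable sheaves over projective K3 surfaces.

On an arbitrary K3 surface $S$ with a K\"ahler class $\omega$, one still has a moduli space $M=M^{\mu}_{v}(S,\omega)$ of slope-stable sheaves with Mukai vector $v=(r,\xi,a)$. If $r$ and $\xi$ are coprime and $\omega$ is $v$-generic, it is a compact holomorphically symplectic manifold, studied by Toma \cite{T} and by Perego and Toma \cite{PT}. The open subset of locally free sheaves carries the Weil--Petersson K\"ahler metric. The difficulty is to find a K\"ahler metric on the whole of $M$.

Perego conjectured that there always is one, and the main theorem of \cite{P} says that $M$ is K\"ahler if and only if $b_{2}=h^{2,0}+h^{1,1}+h^{0,2}$ on $M$. His argument presents $M$ as a limit of hyperk\"ahler manifolds, and uses the Global Torelli Theorem and a limit of graphs of isomorphisms to find a bimeromorphic hyperk\"ahler model. Soldatenkov and Verbitsky \cite{SV} observed a gap in the volume bound for these graphs (see the account in the introduction of \cite{LS}).

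Liu and Shen \cite{LS} recently proved the conjecture itself along the same lines. They obtain the bimeromorphic model from the Global Torelli Theorem, a compactness theorem for holomorphic maps of bounded energy and a Bott--Chern version of Markman's formula for the diagonal. They then conclude by studying the positivity of two determinant classes on the curves of $M$.

Our purpose is to give a simpler proof of these results. We keep the complex structure of $S$ fixed, and we use no periods, no limits and no information on the cohomology of $M$. Instead, for $r\geq 2$ we embed $M$ in a moduli space of stable \emph{locally free} sheaves, and we restrict the Weil--Petersson metric of that space.

\subsection{Definitions and notations}

Throughout, $S$ is a K3 surface and $\omega$ is a K\"ahler class on $S$. Sheaves are coherent analytic sheaves, and a \emph{bundle} is a locally free sheaf. We write $\deg G=c_{1}(G)\cdot\omega$, and $\mu(G)=\deg G/\rk G$ if $\rk G>0$.

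\begin{defn}
A non-zero torsion-free sheaf $G$ is \textbf{stable} if $\mu(H)<\mu(G)$ for every subsheaf $H$ with $0<\rk H<\rk G$. Equivalently, $\mu(Q)>\mu(G)$ for every torsion-free quotient $Q$ with $0<\rk Q<\rk G$.
\end{defn}

The Mukai vector of $G$ is $v(G)=(\rk G,c_{1}(G),\mathrm{ch}_{2}(G)+\rk G)$. The square of $v=(r,\xi,a)$ for the Mukai pairing is $v^{2}=\xi^{2}-2ra$, and Riemann--Roch reads $\chi(G,G')=-(v(G),v(G'))$. We call $r$ and $\xi\in NS(S)$ \emph{coprime} if no prime number divides both.

\begin{defn}[\cite{PT}, Section 2.2]
For $r\geq 2$, the \textbf{$v$-walls} are the hyperplanes $D^{\perp}\subseteq H^{1,1}(S,\RR)$, where $D\in NS(S)$ and
$$-\frac{r^{4}}{2}\Big(1+\frac{v^{2}}{2r^{2}}\Big)\leq D^{2}<0.$$
They are locally finite in the K\"ahler cone, and cut it into open convex cones, the \textbf{$v$-chambers}. A K\"ahler class is \textbf{$v$-generic} if it lies in a $v$-chamber. For $r=1$ every K\"ahler class is $v$-generic.
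\end{defn}

\begin{defn}
The class $\omega$ is \textbf{normalized} if $\{\omega\cdot\eta\mid\eta\in NS(S)\}=\ZZ$. In this case, to two sheaves $A$, $B$ of positive rank we attach the integer
$$[A,B]:=\rk A\,\deg B-\rk B\,\deg A=\rk A\,\rk B\,\big(\mu(B)-\mu(A)\big).$$
\end{defn}

A normalized class need not be rational, so this does not force $S$ to be projective. We will use three elementary facts.

\begin{enumerate}
\item[(F1)] If $G$ is torsion-free, then $G^{\vee}$ and $G^{\dd}$ are bundles, and $G^{\dd}/G$ has finite length $\ell(G)$. Both $G^{\dd}/G$ and $\sExt^{1}(G,\OO_{S})$ are supported exactly at the points where $G$ is not locally free. We have $v(G^{\dd})=v(G)+(0,0,\ell(G))$, and $G$ is stable if and only if $G^{\dd}$ is.
\item[(F2)] A torsion sheaf has degree $\geq 0$, with equality only if it has finite length. If there is a non-zero morphism $G\to G'$ of stable sheaves, then $\mu(G)\leq\mu(G')$, and equality implies $G^{\dd}\simeq (G')^{\dd}$.
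\item[(F3)] A stable sheaf $G$ has only scalar endomorphisms. By Serre duality, $v(G)^{2}=\dim\Ext^{1}(G,G)-2\geq-2$.
\end{enumerate}

\subsection{Main results and plan of the paper}

We prove the following statement, conjectured in \cite{P} and first established in \cite{LS}.

\begin{thm}
\label{thm:main}
Consider a K3 surface $S$ and a Mukai vector $v=(r,\xi,a)$ in which $r>0$ and $\xi\in NS(S)$ are coprime. For every $v$-generic K\"ahler class $\omega$, the manifold $M=M^{\mu}_{v}(S,\omega)$ is K\"ahler.
\end{thm}

Since $M$ is compact, the Hodge decomposition then gives the main theorem of \cite{P}.

\begin{cor}
\label{cor:perego}
Under the same hypotheses, $M$ is K\"ahler if and only if $b_{2}(M)=h^{2,0}(M)+h^{1,1}(M)+h^{0,2}(M)$. Indeed, both conditions hold.
\end{cor}

Let $M^{\mathrm{lf}}_{w}(S,\omega)\subseteq M^{\mu}_{w}(S,\omega)$ be the open subset parametrizing bundles. Theorem \ref{thm:main} rests on the following criterion.

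\begin{thm}
\label{thm:crit}
Let $\omega$ be normalized and $M=M^{\mu}_{v}(S,\omega)\neq\emptyset$. Suppose that $F$ is a stable bundle such that for every $E\in M$
\begin{enumerate}
\item $[F,E]=1$, and
\item $\Hom(F,E^{\dd})=0$.
\end{enumerate}
Put $n=(v,v(F))$ and $w=v+nv(F)$. Then the universal extensions
$$0\lra F^{\oplus n}\lra G_{E}\lra E\lra 0$$
define an injective holomorphic immersion $\Phi:M\to M^{\mathrm{lf}}_{w}(S,\omega)$, $E\mapsto G_{E}$. In particular, $M$ is K\"ahler.
\end{thm}

Condition (1) makes $G_{E}$ stable. Condition (2) makes it locally free, and allows us to recover $E$ from it. Section 2 contains the lemmas on extensions that we need, and Section 3 the proof of the criterion. In Section 4 we move $\omega$ to a normalized class in its chamber and construct $F$.

The tools are classical. Universal extensions by a rigid bundle underlie Mukai's reflections \cite{Mu}. On projective K3 surfaces they were used to relate moduli spaces of different ranks by Yoshioka \cite{Y1} and Markman \cite{Ma}, and an immersion of this kind, due to Nakashima, is described in the introduction of \cite{Y2}. The stability statement, Lemma \ref{lem:yoshioka} below, is Yoshioka's, and Lemma \ref{lem:serre} is a form of Serre's construction (see \cite{HL}, Section 5.1). We prove both, since $S$ need not be projective. What we add is the choice of one bundle $F$, not required to be rigid, which removes the singularities of all the sheaves of $M$ at once, and the application to K\"ahlerness.

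\subsection{The moduli space and the Weil--Petersson metric}

These are the results that we quote without proof. Numbers in references to \cite{PT} are those of the arXiv version.

\begin{prop}[\cite{KO}; \cite{T}; \cite{PT}, Propositions 2.2, 2.6 and 3.2]
\label{prop:moduli}
Let $v=(r,\xi,a)$ with $r>0$ and $\xi\in NS(S)$.
\begin{enumerate}
\item The space $M^{\mu}_{v}(S,\omega)$ is a complex manifold, open in the moduli space of simple sheaves. Thus it locally carries a universal family, flat families of its members induce holomorphic maps to it, and its tangent vectors are the first-order deformations.
\item If $r$ and $\xi$ are coprime and $\omega$ is $v$-generic, it is compact.
\item It does not change when $\omega$ moves inside a $v$-chamber.
\end{enumerate}
\end{prop}

Point (3) is stated in \cite{PT} for projective surfaces, but it is deduced there from Lemmas 3.1 and 2.5, which are stated in the K\"ahler setting. By the first, a sheaf which is stable for $\omega$ and not for $\omega'$ is properly semistable for some class of the segment $[\omega,\omega']$. By the second, this class lies on a wall.

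\begin{thm}[\cite{I}; \cite{Ko}, Chapter VII]
\label{thm:wp}
For every Mukai vector $w$ of positive rank and every K\"ahler class $\omega$, the complex manifold $M^{\mathrm{lf}}_{w}(S,\omega)$ carries a K\"ahler metric.
\end{thm}

This is the Weil--Petersson metric, that is, the $L^{2}$-metric defined by the Hermite--Einstein connections of \cite{UY}; see also \cite{LT}. It requires neither genericity nor compactness. We also need base change for $\Ext$.

\begin{prop}[\cite{BPS}]
\label{prop:bc}
Let $U$ be a complex manifold and $\mathcal{E}$, $\mathcal{F}$ two $U$-flat sheaves on $S\times U$ such that $\dim\Ext^{1}(\mathcal{E}_{u},\mathcal{F}_{u})$ does not depend on $u\in U$. Then the sheaf on $U$ associated with $V\mapsto\Ext^{1}_{S\times V}(\mathcal{E},\mathcal{F})$ is locally free, and restriction identifies its fiber at $u$ with $\Ext^{1}(\mathcal{E}_{u},\mathcal{F}_{u})$.
\end{prop}

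Finally, for $r=1$ only, we use the classical fact that the Douady space $S^{[m]}$ of $m$ points on a K3 surface is K\"ahler (\cite{Be}, Section 6, and \cite{V}).

\section{Extensions of stable sheaves}

In this section $\omega$ is normalized. We first study pairs of stable sheaves with $[A,B]=1$, and then use such pairs to construct stable bundles.

\subsection{Stability of extensions and cokernels}

The integrality of the degrees is used through the following observation.

\begin{lem}
\label{lem:gap}
Let $A$ and $G$ be non-zero torsion-free sheaves with $[A,G]=1$.
\begin{enumerate}
\item If $H$ is a sheaf with $0<\rk H<\rk G$ and $\mu(H)\leq\mu(G)$, then $\mu(H)\leq\mu(A)$.
\item If $G$ is not stable, it has a stable quotient $Q$ with $\mu(Q)\leq\mu(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $[A,H]\leq\frac{\rk H}{\rk G}[A,G]<1$, so the integer $[A,H]$ is at most $0$. For (2), take a non-zero torsion-free quotient $Q$ of $G$ with $\mu(Q)\leq\mu(G)$ and of smallest possible rank. It is stable by minimality, and $\rk Q<\rk G$ because $G$ is not stable. Now apply (1).
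\end{proof}

For projective surfaces of Picard number one, the next lemma is contained in Lemma 2.1 and Corollary 2.2 of \cite{Y1}.

\begin{lem}
\label{lem:yoshioka}
Let $A$ be a stable bundle and $B$ a stable sheaf with $[A,B]=1$.
\begin{enumerate}
\item If $0\to A^{\oplus n}\to G\to B\to 0$ is the extension defined by linearly independent classes $e_{1},\dots,e_{n}\in\Ext^{1}(B,A)$, then $G$ is stable.
\item If $\rk A<\rk B$, every non-zero morphism $\varphi:A\to B$ is injective and has stable cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Hom(B,A)=0$ by (F2), and the connecting map
$$\Hom(A^{\oplus n},A)=\CC^{n}\lra\Ext^{1}(B,A)$$
is injective by hypothesis. Hence $\Hom(G,A)=0$.

The sheaf $G$ is torsion-free and $[A,G]=1$. If it is not stable, Lemma \ref{lem:gap} gives a stable quotient $Q$ with $\mu(Q)\leq\mu(A)<\mu(B)$. As $\Hom(B,Q)=0$, one of the summands $A$ maps non-trivially to $Q$, so $Q^{\dd}\simeq A$ by (F2). Then $G\to Q\subseteq Q^{\dd}$ is a non-zero element of $\Hom(G,A)$, a contradiction.

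(2) Let $I$ be the image of $\varphi$ and $J$ its saturation in $B$. Since $0<\rk J<\rk B$, stability gives
$$\mu(A)\leq\mu(I)\leq\mu(J)<\mu(B).$$
By Lemma \ref{lem:gap}(1), the first two inequalities are equalities. The first equality shows that $\varphi$ is injective, so $I$ is a bundle. The second shows that $J/I$ has finite length, so $J\subseteq J^{\dd}=I^{\dd}=I$. Thus $C=B/I$ is torsion-free, and $[A,C]=1$. Every stable quotient of $C$ is a quotient of $B$, hence has slope at least $\mu(B)>\mu(A)$. By Lemma \ref{lem:gap}(2), $C$ is stable.
\end{proof}

\subsection{Construction of stable bundles}

We write $A(x)$ for the fiber of a bundle $A$ at $x\in S$, and $\OO_{Z}=\bigoplus_{x\in Z}\CC_{x}$ for a finite set $Z\subseteq S$.

\begin{lem}
\label{lem:serre}
Let $A$ and $B$ be stable bundles with $[A,B]=1$. There are arbitrarily large finite sets $Z\subseteq S$ for which there is an exact sequence
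$$0\lra A\lra G\lra B\lra\OO_{Z}\lra 0$$
with $G$ a stable bundle. For $x\in Z$, the map $A(x)\to G(x)$ is not injective.
\end{lem}

\begin{proof}
For each $x\in S$ choose a surjection $B\to\CC_{x}$ and a non-zero class $\epsilon_{x}\in\Ext^{2}(\CC_{x},A)\simeq A(x)$. Let $h=\dim\Ext^{2}(B,A)$. The images in $\Ext^{2}(B,A)$ of any $h+1$ of these classes satisfy a non-trivial linear relation. Adding relations supported on disjoint sets of points, we find an arbitrarily large finite set $Z\neq\emptyset$ and a class
$$\epsilon=\sum_{x\in Z}c_{x}\epsilon_{x}\in\Ext^{2}(\OO_{Z},A),\qquad c_{x}\neq 0\text{ for all }x\in Z,$$
which maps to zero in $\Ext^{2}(B,A)$.

Let $B'$ be the kernel of $B\to\OO_{Z}$. Then $\epsilon$ is the image of a class $e\in\Ext^{1}(B',A)$, which defines a non-split extension
$$0\lra A\lra G\lra B'\lra 0.$$
As $B'$ is stable and $[A,B']=1$, the sheaf $G$ is stable by Lemma \ref{lem:yoshioka}(1).

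It is locally free outside $Z$. At $x\in Z$ we have the exact sequence
$$A^{\vee}_{x}\lra\sExt^{1}(B',\OO_{S})_{x}\lra\sExt^{1}(G,\OO_{S})_{x}\lra 0,$$
whose middle term is $\sExt^{2}(\CC_{x},\OO_{S})_{x}\simeq\CC$. The first map is the germ of $e$ in $\sExt^{1}(B',A)_{x}\simeq\Ext^{2}(\CC_{x},A)$, which is $c_{x}\epsilon_{x}\neq 0$. It is therefore surjective, and $G$ is locally free at $x$. Finally, if $A(x)\to G(x)$ were injective, then $B'=G/A$ would be locally free at $x$, which it is not.
\end{proof}

\begin{prop}
\label{prop:exist}
For coprime integers $s>0$ and $t$ there is a stable bundle of rank $s$ and degree $t$. If $s\geq 2$, it can be chosen with arbitrarily large $c_{2}$.
\end{prop}

\begin{proof}
Since $\omega$ is normalized, there are line bundles of every degree. For $s\geq 2$, choose integers $s'$, $t'$ with $0<s'<s$ and $s't-st'=1$. Then $s'(t-t')-(s-s')t'=1$. By induction there are stable bundles $A$ and $B$ of rank and degree $(s',t')$ and $(s-s',t-t')$, and $[A,B]=1$. The bundle $G$ of Lemma \ref{lem:serre} has rank $s$, degree $t$ and $c_{2}(G)=c_{2}(A\oplus B)+|Z|$.
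\end{proof}

\section{An embedding criterion for K\"ahlerness}

We now take $\omega$, $M$ and $F$ as in Theorem \ref{thm:crit}. We construct $\Phi$ first on points and then in families.

\subsection{The universal extension}

Let $E\in M$. We have $\Hom(E,F)=0$ because $\mu(F)<\mu(E)$, and $\Ext^{2}(E,F)\simeq\Hom(F,E)^{*}=0$ by condition (2). Hence
$$\dim\Ext^{1}(E,F)=-\chi(E,F)=n$$
for every $E\in M$. A basis $e_{1},\dots,e_{n}$ of this space defines the universal extension
\begin{equation}
\label{eq:univ}
0\lra F^{\oplus n}\lra G_{E}\lra E\lra 0.
\end{equation}
The isomorphism class of $G_{E}$ does not depend on the basis, and $v(G_{E})=w$.

\begin{lem}
\label{lem:free}
The sheaf $G_{E}$ is a stable bundle.
\end{lem}

\begin{proof}
It is stable by Lemma \ref{lem:yoshioka}(1). Applying $\sHom(-,F)$ to \eqref{eq:univ} gives an exact sequence
$$\sHom(F^{\oplus n},F)\stackrel{\delta}{\lra}\sExt^{1}(E,F)\lra\sExt^{1}(G_{E},F)\lra 0,$$
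where $\delta$ sends the $i$-th projection to the section defined by $e_{i}$. The local-to-global spectral sequence gives an exact sequence
$$\Ext^{1}(E,F)\lra H^{0}(S,\sExt^{1}(E,F))\lra H^{2}(S,E^{\vee}\otimes F).$$
The last group is dual to $\Hom(F,E^{\dd})=0$, so the images of the $e_{i}$ span $H^{0}(S,\sExt^{1}(E,F))$. The sheaf $\sExt^{1}(E,F)$ has finite support, hence $\delta$ is surjective. It follows that $\sExt^{1}(G_{E},\OO_{S})\otimes F=0$, and $G_{E}$ is locally free by (F1).
\end{proof}

\subsection{The proof of Theorem \ref{thm:crit}}

By Lemma \ref{lem:free}, the map $\Phi:M\to M^{\mathrm{lf}}_{w}(S,\omega)$ is well defined.

\emph{It is holomorphic.} Let $\mathcal{E}$ be a universal family over a neighborhood $U$ of a given point of $M$, and let $F_{U}$ be the pull-back of $F$ to $S\times U$. By Proposition \ref{prop:bc}, after shrinking $U$ there are $n$ classes in $\Ext^{1}_{S\times U}(\mathcal{E},F_{U})$ which restrict to a basis of $\Ext^{1}(\mathcal{E}_{u},F)$ for every $u\in U$. They define an extension of $U$-flat sheaves
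\begin{equation}
\label{eq:family}
0\lra F_{U}^{\oplus n}\lra\mathcal{G}\lra\mathcal{E}\lra 0,
\end{equation}
and $\Phi|_{U}$ is the map induced by the family $\mathcal{G}$.

\emph{It is injective.} Suppose that $G_{E'}\simeq G_{E}$. Since $\Hom(F,E)=0$, the surjection $G_{E'}\simeq G_{E}\to E$ factors through $E'$. A surjection $E'\to E$ of torsion-free sheaves of the same rank is an isomorphism.

\emph{It is an immersion.} We repeat this argument over the double point $T=\operatorname{Spec}\CC[\varepsilon]/(\varepsilon^{2})$, using the subscript $T$ for constant families. Let $\tau:T\to U$ be a tangent vector at $E$ with $d\Phi(\tau)=0$. By flatness, \eqref{eq:family} pulls back to an exact sequence
$$0\lra F_{T}^{\oplus n}\lra\mathcal{G}'\lra\mathcal{E}'\lra 0$$
on $S\times T$. As $d\Phi(\tau)=0$, there is an isomorphism $\mathcal{G}'\simeq(G_{E})_{T}$ which is the identity modulo $\varepsilon$. We have
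$$\Hom(F_{T},E_{T})=\Hom(F,E)\otimes\CC[\varepsilon]/(\varepsilon^{2})=0,$$
so the composition $\mathcal{G}'\simeq(G_{E})_{T}\to E_{T}$ factors through a morphism $\mathcal{E}'\to E_{T}$. This morphism of $T$-flat sheaves is the identity modulo $\varepsilon$, hence an isomorphism. Thus $\mathcal{E}'$ is the trivial deformation of $E$, and $\tau=0$.

The pull-back by $\Phi$ of the K\"ahler form of Theorem \ref{thm:wp} is therefore a K\"ahler form on $M$.\qed

\section{K\"ahlerness of the moduli spaces}

We now prove Theorem \ref{thm:main}, and we may assume $M\neq\emptyset$. If $r=1$, the sheaves of $M$ are the ideal sheaves of subspaces of length $m=v^{2}/2+1$, tensored with the line bundle of class $\xi$. Then $M\simeq S^{[m]}$ is K\"ahler. For $r\geq 2$ we arrange the hypotheses of Theorem \ref{thm:crit} in two steps.

\subsection*{A. A normalized class in the chamber of $\omega$}

\begin{lem}
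\label{lem:polar}
Every $v$-chamber contains a normalized class $\omega'$ such that $\omega'\cdot\xi$ is prime to $r$.
\end{lem}

\begin{proof}
As $r\geq 2$ and $\xi$ are coprime, $\xi\neq 0$. We can thus choose a basis $\eta_{1},\dots,\eta_{\rho}$ of $NS(S)$ such that $\xi=k\eta_{1}$, with $k$ prime to $r$. The intersection form on $H^{1,1}(S,\RR)$ is non-degenerate, so the linear map
$$H^{1,1}(S,\RR)\lra\RR^{\rho},\qquad\alpha\mapsto(\alpha\cdot\eta_{1},\dots,\alpha\cdot\eta_{\rho})$$
is surjective. It sends the chamber onto a non-empty open cone.

Fix a prime $p$ not dividing $r$. Since $\ZZ[1/p]$ is dense in $\RR$, this cone contains a point $(\pm1,x_{2},\dots,x_{\rho})$ with all $x_{i}\in\ZZ[1/p]$. Multiply it by the smallest power $p^{j}$, $j\geq 0$, which makes it integral. The coordinates of the resulting point have greatest common divisor $1$. Any class $\omega'$ of the chamber which maps to this point is normalized, and $\omega'\cdot\xi=\pm kp^{j}$ is prime to $r$.
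\end{proof}

By Proposition \ref{prop:moduli}(3), replacing $\omega$ by $\omega'$ does not change $M$. From now on $\omega$ is normalized and $d:=\omega\cdot\xi$ is prime to $r$.

\subsection*{B. A stable bundle with no morphisms to the double duals}

\begin{lem}
\label{lem:F}
There is a stable bundle $F$ such that $[F,E]=1$ and $\Hom(F,E^{\dd})=0$ for every $E\in M$.
\end{lem}

\begin{proof}
Choose integers $s$, $t$ with $0<s<r$ and $sd-rt=1$, and let $c$ be the second Chern class of the sheaves of $M$. Proposition \ref{prop:exist} gives a stable bundle $A$ of rank $s$ and degree $t$, and a stable bundle $B$ of rank $r$ and degree $d$ with $c_{2}(B)>c$. As $[A,B]=1$, Lemma \ref{lem:serre} gives a stable bundle $F$ and an exact sequence
$$0\lra A\lra F\lra B\lra\OO_{Z}\lra 0,\qquad 2|Z|>(v-v(A))^{2}+2.$$
For every $E\in M$ we have $[F,E]=[A,E]+[B,E]=1$.

Suppose that $\psi:F\to E^{\dd}$ is non-zero for some $E\in M$, and let $\varphi$ be its restriction to $A$. If $\varphi=0$, then $\psi$ factors through $F/A$, which is stable of slope $d/r$ and has double dual $B$. By (F2) we get $B\simeq E^{\dd}$. This is impossible, as $c_{2}(E^{\dd})=c-\ell(E)\leq c$.

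Hence $\varphi\neq 0$. By Lemma \ref{lem:yoshioka}(2) we have an exact sequence
$$0\lra A\stackrel{\varphi}{\lra}E^{\dd}\lra C\lra 0$$
with $C$ stable. For $x\in Z$, the map $\varphi(x)$ factors through $A(x)\to F(x)$, so it is not injective. The sequence therefore does not split near $x$, and $C$ is not locally free at $x$. This shows that $\ell(C)\geq|Z|$. By (F1),
$$v(C^{\dd})=v-v(A)+(0,0,\ell(E)+\ell(C)),$$
and consequently
\begin{align*}
v(C^{\dd})^{2}&=(v-v(A))^{2}-2(r-s)\big(\ell(E)+\ell(C)\big)\\
&\leq(v-v(A))^{2}-2|Z|<-2.
\end{align*}
Since $C^{\dd}$ is stable, this contradicts (F3).
\end{proof}

Theorem \ref{thm:crit}, applied to this bundle $F$, shows that $M$ is K\"ahler. Theorem \ref{thm:main} and Corollary \ref{cor:perego} are proved.\qed

\begin{oss}
If $S$ is not projective, Proposition 2.3 of \cite{PT} provides bundles of any rank and first Chern class having no non-zero subsheaf of smaller rank. Such a bundle of rank $s+r$ and degree $t+d$ is stable and has no non-zero morphism to a torsion-free sheaf of rank $r$, so it can serve as $F$. A reader who accepts that result may skip Lemma \ref{lem:yoshioka}(2), Section 2.2 and the proof of Lemma \ref{lem:F} in the non-projective case. The construction above does not depend on it, and treats all K3 surfaces together.
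\end{oss}

\end{document}
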